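\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sn}[2]{[\![#1]\!]_{#2}}
\allowdisplaybreaks

\begin{document}

\title{Existence and uniqueness of self-similar solutions\\ for the surface diffusion flow in the half space\\ with an arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Mullins problem of thermal grooving, in which an initially flat curve in the half space moves by surface diffusion under the contact angle condition and the nonlinear no-flux condition. Previous constructions of a self-similar groove require the slope at its root to be small. We prove that, for every value of this slope, there is exactly one graphical self-similar solution. It is smooth, and it is stable under small Lipschitz perturbations of the initial data. The depth of the groove increases strictly with the slope and stays bounded as the root becomes vertical. The same results hold when the initial curve is any ray whose inclination lies between zero and the inclination prescribed at the boundary.
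\end{abstract}

%===============
\section{Introduction}\label{sec:intro}
%===============

The subject of this paper is the self-similar solution of the Mullins problem when the contact angle is far from a right angle. Let $\Gamma(t)$ be a curve in $\Omega_+:=\{(x,y)\in\R^2\mid x\ge0\}$ with one endpoint on $\partial\Omega_+$, and write $\kappa$ for its curvature and $s$ for its arc-length parameter. Given $\beta\in(0,\pi/2)$, we require that
\begin{equation}\label{geometric}
\left\{\begin{array}{ll}
\text{normal velocity}=-\kappa_{ss}&\text{on }\Gamma(t),\\[0.05cm]
\sphericalangle(\Gamma(t),\partial\Omega_+)=\dfrac\pi2-\beta,\quad \kappa_s=0&\text{at }\Gamma(t)\cap\partial\Omega_+.
\end{array}\right.
\end{equation}

Mullins~\cite{Mu} introduced \eqref{geometric} to describe the groove that forms where a grain boundary meets a flat surface, and he solved its small slope approximation. This linear model is studied further by Martin~\cite{Ma} and Kalantarova--Novick-Cohen~\cite{KN}. For finite slopes, Robertson~\cite{Ro} computed self-similar profiles numerically, and Tritscher--Broadbridge~\cite{TB} solved an integrable anisotropic variant of the model. Asai--Giga~\cite{AG} constructed a stable self-similar solution of the nonlinear equation for small $\beta$, with the no-flux condition $\kappa_s=0$ replaced by its linearization. Asai--Kohsaka~\cite{AK} treated the true no-flux condition, again for small $\beta$, and their paper motivates the present one. Most recently, Giga--Katayama~\cite{GK2} obtained smooth and stable self-similar solutions in all dimensions and for all $\beta$, provided that the slope of the initial data is close to $\tan\beta$. For the flat initial data of Mullins this is still a smallness condition on $\beta$. For entire graphs, see Koch--Lamm~\cite{KL} and Du--Yip~\cite{DY} on self-similar solutions of small slope, and Rybka--Wheeler~\cite{RW} and Giga--Katayama~\cite{GK1} on rigidity.

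We write $\R_+:=[0,\infty)$ and take $\Gamma(t)$ to be the graph of $w(\,\cdot\,,t)$ over $\R_+$. Then $\kappa_s$ equals
\begin{equation}\label{J}
J[w]:=\frac1{(1+w_x^2)^{\frac12}}\,\partial_x^2\biggl(\frac{w_x}{(1+w_x^2)^{\frac12}}\biggr)
=\frac{w_{xxx}}{(1+w_x^2)^2}-\frac{3w_xw_{xx}^2}{(1+w_x^2)^3},
\end{equation}
and \eqref{geometric} with initial data $a$ reads
\begin{equation}\label{MP}
\left\{\begin{array}{ll}
w_t=-\partial_xJ[w],&x>0,\ t>0,\\
w_x(0,t)=\tan\beta,\quad J[w](0,t)=0,&t>0,\\
w(x,0)=a(x),&x>0.
\end{array}\right.
\end{equation}
A solution is called self-similar if it coincides with $w^\lambda(x,t):=\lambda^{-1}w(\lambda x,\lambda^4t)$ for all $\lambda>0$. Such a solution has the form
\begin{equation}\label{wstar}
w_*(x,t)=rW(x/r),\qquad r:=(4t)^{\frac14},
\end{equation}
and its initial data is a ray $a(x)=x\tan\alpha$. The factor $4$ in \eqref{wstar} only serves to simplify the equation for $W$.

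\begin{definition}\label{def:profile}
Let $\alpha,\beta\in(-\pi/2,\pi/2)$. A function $W\in C^4(\R_+)$ is an $(\alpha,\beta)$-profile if
\begin{equation}\label{ODE}
\left\{\begin{array}{l}
\partial_xJ[W]=xW_x-W\quad\text{in }\R_+,\\[0.05cm]
W_x(0)=\tan\beta,\quad J[W](0)=0,\quad \lim_{x\to\infty}W(x)/x=\tan\alpha.
\end{array}\right.
\end{equation}
\end{definition}

\noindent
No bound on the derivatives of $W$ is assumed. The original Mullins problem is the case $\alpha=0$, and every bounded self-similar solution falls under this case.

Our main result, Theorem~\ref{thm:main}, states that \emph{there is exactly one $(\alpha,\beta)$-profile whenever $0\le\alpha\le\beta<\pi/2$}. In particular, the Mullins problem has a unique bounded self-similar solution for every $\beta\in(0,\pi/2)$. Its depth is strictly increasing in $\beta$ and satisfies
\[
0<-w_*(0,t)\le\bigl\{40\,t\sin^2\beta\,(1-\cos\beta)\bigr\}^{\frac14}.
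\]
Theorem~\ref{thm:IBVP} adds that \eqref{MP} is globally and uniquely solvable near $w_*$ for all initial data that are Lipschitz close to $x\tan\alpha$, and that $w_*$ is stable.

Let us explain how this differs from \cite{AK,GK2}. Following Giga--Miyakawa~\cite{GM}, those papers solve the evolution problem with homogeneous initial data, and they do so by perturbing a straight line. Thus $|\beta-\alpha|$ must be small, and uniqueness is obtained only among solutions close to the line. We attack \eqref{ODE} directly. The main step is an a priori estimate with explicit constants: every profile satisfies
\[
\sup\kappa_s^2<\frac{3\pi}4 .
\]
It comes from comparing the area swept out by the first concave arc of the curve with the angle through which this arc turns. On the other hand, the linearized operator, considered in an $H^{-1}$ sense, has a zeroth order coefficient bounded below by $\frac52-\sup\kappa_s^2$. Since $\frac{3\pi}4<\frac52$, we are able to show that \emph{every} profile is nondegenerate. The number of profiles is then independent of $\beta$, and it is one at $\beta=\alpha$.

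Several tools are borrowed. The identity \eqref{Q} below, and the use of the graph property to limit the growth of $\kappa$, are due to Rybka--Wheeler~\cite{RW}; see also \cite{GK1}. The sign argument of Lemma~\ref{lem:sign} and the function $F$ in \eqref{F} are classical in the theory of third order linear equations; see, e.g., Lazer~\cite{La}. Passing to a primitive in order to absorb the no-flux condition is taken from \cite{GK2}. The scaled H\"older spaces and the proof of convergence by rescaling follow \cite{AG,GGK,GK2}.

The plan is as follows. Section~\ref{sec:pre} introduces the function spaces and the basic identities. Section~\ref{sec:profile} contains the a priori estimates, and Section~\ref{sec:linear} treats the linearized problems. The main theorems are stated and proved in Section~\ref{sec:main}. The decay of a profile at infinity is proved in the appendix.

%===============
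\section{Preliminaries}\label{sec:pre}
%===============

We begin with the function spaces. Set
\[
\D:=\{u\in H^4(\R_+)\mid xu_x\in L^2(\R_+),\ u(0)=0\},\qquad
\D_0:=\{u\in\D\mid u_{xx}(0)=0\},
\]
with the norm $\|u\|_{H^4}+\|xu_x\|_{L^2}$. For non-integer $l>0$, let $C^{l,l/4}$ be the usual parabolic H\"older space of bounded functions. For $k\in\mathbb Z$ and $T\in(0,\infty]$, put
\[
\|f\|_{l,k,T}:=\sup_{\lambda>0,\ \lambda^4\le T}\lambda^{-k}\,\|f(\lambda\,\cdot\,,\lambda^4\,\cdot\,)\|_{C^{l,l/4}(\R_+\times[\frac12,1])}.
\]
We fix $\gamma\in(0,1)$ and define Banach spaces of functions on $\R_+\times(0,\infty)$ by
\begin{align*}
\X_k&:=\{f\mid\|f\|_{\gamma,k,\infty}<\infty\},\\
\E&:=\{u\mid\|u\|_{4+\gamma,2,\infty}<\infty,\ u=u_{xx}=0\text{ at }x=0\}.
\end{align*}
Multiplication $\X_k\times\X_{k'}\to\X_{k+k'}$ is bounded, and so are $\partial_x^i:\E\to\X_{2-i}$ for $0\le i\le4$ and $\partial_t:\E\to\X_{-2}$. We also use the scale invariant seminorm
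\[
\sn{w}{T}:=\sum_{k=1}^3\,\sup_{0<t\le T}t^{\frac{k-1}4}\|\partial_x^kw(t)\|_\infty .
\]

\begin{definition}\label{def:weak}
A function $w\in C(\R_+\times[0,T])$ is a weak solution to \eqref{MP} on $[0,T]$ if $w_x,w_{xx},w_{xxx}$ are continuous for $t>0$, $\sn wT<\infty$, $w_x(0,t)=\tan\beta$ for $t>0$, and
\begin{equation}\label{weak}
\int_0^x\{w(y,t)-a(y)\}\,dy+\int_0^tJ[w](x,\tau)\,d\tau=0\qquad(x\ge0,\ 0\le t\le T).
\end{equation}
\end{definition}

\noindent
The no-flux condition is the case $x=0$ of \eqref{weak}.

Next we rewrite \eqref{ODE} in terms of arc length. Let $W$ be an $(\alpha,\beta)$-profile. It is smooth, because \eqref{ODE} can be solved for $W_{xxxx}$. Parametrize its graph by $(x(s),y(s))$, $s\ge0$, starting from $(0,-d)$, where $d:=-W(0)$. A prime on a quantity attached to this curve means $d/ds$, and we regard such quantities as functions of $s$ or of $x$, as is convenient. Set
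\begin{gather*}
\theta:=\arctan W_x,\qquad v:=1/\cos\theta,\qquad \kappa:=\theta',\qquad j:=\kappa'=J[W],\\
P:=x\sin\theta-y\cos\theta,\qquad q:=x\cos\theta+y\sin\theta .
\end{gather*}
Then $ds=v\,dx$, $vP=xW_x-W$, and
\begin{equation}\label{xy}
x=q\cos\theta+P\sin\theta,\qquad y=q\sin\theta-P\cos\theta.
\end{equation}
Problem \eqref{ODE} gives
\begin{equation}\label{system}
\begin{gathered}
\kappa'=j,\qquad j'=P,\qquad P'=q\kappa,\qquad q'=1-\kappa P,\\
j(0)=0,\qquad P(0)=d\cos\beta,\qquad q(0)=-d\sin\beta .
\end{gathered}
\end{equation}
Two consequences of \eqref{system} are used repeatedly:
\begin{align}
Q&:=q+\kappa j=\tfrac12(x^2+y^2+\kappa^2)',& Q'&=1+j^2,\label{Q}\\
F&:=\tfrac12j^2-\kappa P,& F'&=-q\kappa^2.\label{F}
\end{align}
Finally, we put $\vartheta:=\theta-\alpha$ and $V:=W-x\tan\alpha$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:decay}
For any $(\alpha,\beta)$-profile, $\int_0^\infty j^2\,ds$ and $\|W_x\|_\infty$ are finite. For each $c\in(0,\frac38)$,
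\[
|\vartheta|+|\kappa|+|j|+|P|+\sum_{k=0}^4|\partial_x^kV|\le Ce^{-cs^{4/3}}\le Ce^{-cx^{4/3}},
\]
where $C$ depends only on $c$ and on upper bounds for $|d|$, $\int_0^\infty j^2\,ds$ and $\|W_x\|_\infty$.
\end{lemma}

By \eqref{xy}, the function $X:=x\cos\alpha+y\sin\alpha$ equals $q\cos\vartheta+P\sin\vartheta$. We have $(Q-X)'=j^2+1-\cos\vartheta$, and $Q-X\to0$ by Lemma~\ref{lem:decay}. Hence
\begin{equation}\label{length}
\int_s^\infty(j^2+1-\cos\vartheta)\,ds=P\sin\vartheta-q(1-\cos\vartheta)-\kappa j .
\end{equation}
At $s=0$ this becomes
\begin{equation}\label{length0}
\int_0^\infty(j^2+1-\cos\vartheta)\,ds=d(\sin\beta-\sin\alpha).
\end{equation}
Thus $d>0$ if $\alpha<\beta$. If $\alpha=\beta$, then $\vartheta$, $j$ and $P$ vanish identically, so that \emph{$x\tan\alpha$ is the only $(\alpha,\alpha)$-profile}. Furthermore, $(V/x)_x=j_x/x^2$ by \eqref{ODE}, and an integration by parts yields
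\begin{equation}\label{Vformula}
\frac{V(x_*)}{x_*}=2\int_{x_*}^\infty\frac{j(x_*)-j(x)}{x^3}\,dx\qquad(x_*>0).
\end{equation}

%===============
\section{The estimates of the profile function}\label{sec:profile}
%===============

In this section $0\le\alpha<\beta<\pi/2$, and $W$ is an arbitrary $(\alpha,\beta)$-profile. We first determine its shape.

\begin{lemma}\label{lem:sign}
There is no $s\ge0$ at which $\kappa,j,P$ are all nonnegative or all nonpositive.
\end{lemma}

\begin{proof}
With $z:=vP=xW_x-W$ we have
\begin{equation}\label{cyclic}
\kappa_x=vj,\qquad j_x=z,\qquad z_x=xv^3\kappa.
\end{equation}
We read this as a linear system with nonnegative coefficients. If $\kappa,j,z\ge0$ at some point, then all three are nonnegative and nondecreasing from that point on. As they tend to zero, they vanish there, and hence everywhere. This contradicts $z(0)=d>0$. The nonpositive case is the same.
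\end{proof}

\begin{lemma}\label{lem:shape}
There exist $0<s_0<s_1<s_2$ with $y(s_0)=0$, $P(s_1)=0$ and $\theta(s_2)=\alpha$ such that
\[
P\ge0\ \text{ on }[0,s_1],\qquad \kappa<0,\ \ j\ge0\ \text{ on }[0,s_2].
\]
Moreover, $m:=j(s_1)$ is positive, and
\begin{equation}\label{jm}
|j|\le m,\qquad \kappa P+\tfrac12j^2\le m^2\qquad\text{on }[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.} Since $j(0)=0$, $j'(0)=P(0)>0$ and $j\to0$, the function $P$ has a first zero $s_1$, and $m=j(s_1)>0$. On $[0,s_1]$ we have $j,P\ge0$, so that $\kappa<0$ by Lemma~\ref{lem:sign}. By \eqref{cyclic}, $z$ decreases strictly as long as $\kappa<0$. Since $z(s_1)=0$ and $z\to0$, the curvature has a first zero $s_3>s_1$, and $P<0$ on $(s_1,s_3]$. Lemma~\ref{lem:sign} shows that $j>0$ on this interval.

\textit{Step 2.} We claim that $q>0$ on $[s_1,\infty)$. By \eqref{xy}, $q(s_1)>0$. Suppose that $s_*>s_1$ is the first zero of $q$ after $s_1$. Then $q'(s_*)\le0$, so that $\kappa P\ge1$ at $s_*$. Lemma~\ref{lem:sign} forces $\kappa j<0$ there, that is, $Q(s_*)<0$. If $s_*>s_3$, then $Q(s_*)>Q(s_3)=q(s_3)>0$, which is a contradiction. If $s_*\le s_3$, then $P(s_*)<0$, and $y(s_*)>0$ by \eqref{xy}. Since $y(0)=-d$, this gives $s_*>d$. By \eqref{Q} we obtain $Q(s_*)\ge s_*-d\sin\beta>0$, again a contradiction.

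\textit{Step 3.} By Step 2 and \eqref{F}, $F$ is nonincreasing on $[s_1,\infty)$. It tends to zero, so it is nonnegative there. At a zero of $P=j'$ we have $j^2=2F$. Since $j\to0$, it follows that
\begin{equation}\label{dominate}
|j(s)|\le|j(s_*)|\qquad\text{if }s\ge s_*\ge s_1\text{ and }P(s_*)=0 .
\end{equation}
As $j$ increases from $0$ to $m$ on $[0,s_1]$, we get $|j|\le m$ everywhere. The second inequality in \eqref{jm} follows from $\kappa P\le0$ on $[0,s_1]$ and from $F\ge0$ on $[s_1,\infty)$.

\textit{Step 4.} By \eqref{Vformula} and \eqref{jm}, $V>0$ at $s_1$. At this point $y=x\tan\theta$, so that $\theta(s_1)>\alpha$ and $y(s_1)>0$. This gives $s_0$. At $s_3$ the left-hand side of \eqref{length} is positive, while $\kappa=0$, $q>0$ and $P<0$. Hence $\sin\vartheta(s_3)<0$, which means $\theta(s_3)<\alpha$ because $|\vartheta|<\pi$. This gives $s_2\in(s_1,s_3)$.
\end{proof}

The next lemma is the key estimate. We set
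\[
K:=-\kappa(s_2)>0,\qquad \nu:=\frac\pi2-\alpha,\qquad \chi:=\frac{2\nu}\pi\in(0,1].
\]
The convexity of the tangent on $[0,\pi/4]$ gives $\tan(\nu/2)\le\chi$. For flat initial data, $\chi=1$.

\begin{lemma}\label{lem:key}
It holds that
\begin{equation}\label{key}
K\Bigl(\frac{2m}\chi\Bigr)^{\frac12}+\frac{2m^2}{3\chi}\le\beta-\alpha<\frac{\pi\chi}2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Pbound}
0\le P\le\frac{\chi s_1}2\qquad\text{on }[0,s_1].
\end{equation}
Let $\theta_1:=\theta(s_1)$ and $\nu_1:=\pi/2-\theta_1\in(0,\nu)$. Since $P(s_1)=0$, the point $(x(s_1),y(s_1))$ equals $R(\cos\theta_1,\sin\theta_1)$ for some $R>0$. Fix $s_*\in[0,s_1]$ and put $\theta_*:=\theta(s_*)$. The function $x(s)\sin\theta_*-y(s)\cos\theta_*$ has the derivative $\sin(\theta_*-\theta(s))$. As $\theta$ is decreasing, its minimum over $[0,s_1]$ is attained at $s_*$ and equals $P(s_*)\ge0$. Multiplying its values at $0$ and at $s_1$, we find
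\[
P(s_*)^2\le dR\,\sin\Bigl(\frac\pi2-\theta_*\Bigr)\sin(\theta_*-\theta_1)\le dR\sin^2\frac{\nu_1}2 .
\]
On the other hand, an arc is at least as long as its chord, so that
\[
s_1^2\ge d^2+R^2+2dR\cos\nu_1\ge4dR\cos^2\frac{\nu_1}2 .
\]
Hence $P(s_*)\le\frac12s_1\tan(\nu_1/2)$, and \eqref{Pbound} follows.

Put $\rho:=2m/(\chi s_1)$. From $j'=P$, $j(0)=0$, $j(s_1)=m$ and \eqref{Pbound} we obtain
\[
m\le\frac{\chi s_1^2}2,\qquad \rho\le s_1,\qquad j(s_1-\tau)\ge\frac{\chi s_1}2(\rho-\tau)\quad(0\le\tau\le\rho).
\]
Therefore
\begin{align*}
\int_0^{s_1}sj\,ds&\ge\frac{\chi s_1}2\int_0^\rho(s_1-\tau)(\rho-\tau)\,d\tau
=\frac{\chi s_1}2\Bigl(\frac{s_1\rho^2}2-\frac{\rho^3}6\Bigr)
\ge\frac{\chi s_1^2\rho^2}6=\frac{2m^2}{3\chi}.
\end{align*}
An integration by parts gives
\[
\beta-\alpha=-\int_0^{s_2}\kappa\,ds=s_2K+\int_0^{s_2}sj\,ds .
\]
Since $j\ge0$ on $[0,s_2]$ and $s_2>s_1\ge(2m/\chi)^{1/2}$, we arrive at \eqref{key}.
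\end{proof}

\begin{proposition}\label{prop:tail}
The number $D:=\frac{3\pi}4\chi^2-m^2$ is positive, and
\[
\kappa^4\le D,\qquad|\vartheta|\le\frac56\nu\qquad\text{on }[s_2,\infty).
\]
In particular, $|\theta|\le\max\{\beta,\frac\pi2-\frac\nu6\}$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{key}, $0<K(2m/\chi)^{1/2}<2D/(3\chi)$. Hence $D>0$ and $K^2m\le2D^2/(9\chi)$. Maximizing $m(\frac{3\pi}4\chi^2-m^2)$ over $m>0$, we get $mD\le\pi^{3/2}\chi^3/4$. Since $\pi^{3/2}<6$, it follows that
\[
K^2m^2\le\frac{\pi^{3/2}}{18}\chi^2D\le\frac{\chi^2D}3 .
\]
In the rest of the proof all integrals are taken over $(s_2,\infty)$ with respect to $s$. Set $I_1:=\int j^2$ and $I_2:=\int(1-\cos\vartheta)$. By \eqref{length}, $I_1+I_2=Kj(s_2)\le Km$. The maximum of $\tau^{3/2}(1-\tau)^{1/2}$ on $[0,1]$ is $3\sqrt3/16<1/3$, so that
\[
\max\bigl\{I_1^{\frac32}I_2^{\frac12},\,I_1^{\frac12}I_2^{\frac32}\bigr\}\le\frac{K^2m^2}3\le\frac{\chi^2D}9 .
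\]
As $|\vartheta|<\pi$, we have $\vartheta^2\le\frac{\pi^2}2(1-\cos\vartheta)$. Using $\vartheta(s_2)=0$, we obtain
\[
\int\vartheta^2\le\frac{\pi^2}2I_2,\qquad \int\kappa^2=-\int\vartheta j\le\frac\pi{\sqrt2}(I_1I_2)^{\frac12}.
\]
On $[s_2,\infty)$ we have $\kappa^2\le2\int|\kappa j|$. Since $\vartheta$ vanishes at both ends of this interval, we also have $\vartheta^2\le\int|\vartheta\kappa|$. Consequently,
\begin{align*}
\kappa^4&\le4I_1\int\kappa^2\le2\sqrt2\,\pi\,I_1^{\frac32}I_2^{\frac12}\le\frac{2\sqrt2\,\pi}9D\le D,\\
\vartheta^4&\le\int\vartheta^2\int\kappa^2\le\frac{\pi^3}{2\sqrt2}I_1^{\frac12}I_2^{\frac32}
\le\frac{\pi^4\chi^4}{24\sqrt2}=\frac{\sqrt2}3\nu^4\le\Bigl(\frac56\nu\Bigr)^4 .
\end{align*}
Here we used $8\pi^2<81$, $D\le\frac{3\pi}4\chi^2$ and $\sqrt2/3<0.48<(5/6)^4$. The last assertion follows because $\alpha\le\theta\le\beta$ on $[0,s_2]$.
\end{proof}

\begin{lemma}\label{lem:depth}
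It holds that $d^4\le10\sin^2\beta\,(1-\cos\beta)$.
\end{lemma}

\begin{proof}
On $[0,s_0]$ we have $0<\theta\le\beta$, so we may use $y\in[-d,0]$ as the parameter. Put $k:=-\kappa>0$ and $k_0:=-\kappa(0)$. The derivative $dk/dy=-j/\sin\theta$ is nonincreasing, because $j\ge0$ increases and $\theta$ decreases. Thus $k$ is concave in $y$, and $k\ge k_0|y|/d$. Integrating $d(\cos\theta)/dy=k$, we get
\begin{equation}\label{cos}
\cos\theta\ge\cos\beta+\frac{k_0(d^2-y^2)}{2d}.
\end{equation}
At $y=0$ this gives $k_0d\le2(1-\cos\beta)$. Since $dj=x\,dy-y\,dx$, integration by parts along the arc yields
\[
k_0\sin\beta\ge\sin\beta\int j\,ds\ge\int j\,dy=-\int y\,dj=\frac32\int y^2\,dx
\ge\frac3{2\sin\beta}\int_{-d}^0y^2\cos\theta\,dy .
\]
Inserting \eqref{cos}, we conclude that
\[
\sin^2\beta\ge\frac{d^3\cos\beta}{2k_0}+\frac{d^4}{10}
\ge d^4\Bigl(\frac{\cos\beta}{4(1-\cos\beta)}+\frac1{10}\Bigr)\ge\frac{d^4}{10(1-\cos\beta)}. \qedhere
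\]
\end{proof}

%===============
\section{Linear problem}\label{sec:linear}
%===============

In this section $0\le\alpha\le\beta<\pi/2$, $W$ is an arbitrary $(\alpha,\beta)$-profile, and $w_*$ is given by \eqref{wstar}. Constants may depend on $W$. We linearize $J$ with respect to the primitive of the perturbation, and set
\[
A[w]u:=\frac d{d\mu}J[w+\mu u_x]\Big|_{\mu=0}.
\]
The first expression in \eqref{J} gives
\begin{equation}\label{A}
A[W]u=v^{-1}\bigl\{(v^{-3}u_{xx})_{xx}-j\sin\theta\,u_{xx}\bigr\}.
\end{equation}
The same formula holds for any $C^3$ function in place of $W$, with its own $v$, $\theta$ and $j$. Put $A_\infty:=c_\alpha\partial_x^4$, where $c_\alpha:=\cos^4\alpha$. By Lemma~\ref{lem:decay}, the coefficients of $A[W]-A_\infty$ and their first derivatives are $O(e^{-x})$.

\subsection{The stationary problem}

Define $Lu:=A[W]u-xu_x+2u$ and
\begin{equation}\label{B}
B(u):=\int_0^\infty\Bigl\{v^{-3}u_{xx}^2-j\sin\theta\,uu_{xx}+\frac12(5v+xv_x)u^2\Bigr\}\,dx .
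\end{equation}
If $u\in\D$, then $xu^2\to0$ at infinity, since $(xu^2)_x$ and $u^2$ are integrable. Integration by parts therefore shows that
\begin{equation}\label{LB}
\int_0^\infty v\,u\,Lu\,dx=B(u)+\cos^3\beta\;u_x(0)u_{xx}(0)\qquad(u\in\D).
\end{equation}

\begin{proposition}\label{prop:coercive}
There exists $c_0>0$ such that all $u\in H^2(\R_+)$ with $u(0)=0$ satisfy
\[
B(u)\ge\frac17\int_0^\infty vu^2\,dx,\qquad B(u)\ge c_0\|u\|_{H^2}^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{B}, $B(u)\ge\frac12\int v^{-3}u_{xx}^2\,dx-C\|u\|_{L^2}^2$. Hence the second inequality follows from the first. The first is obvious if $\alpha=\beta$, since then $j=v_x=0$. Let $\alpha<\beta$. As $u(0)=0$,
\[
-\int_0^\infty j\sin\theta\,uu_{xx}\,dx=\int_0^\infty\Bigl\{j\sin\theta\,u_x^2-\frac12(j\sin\theta)_{xx}u^2\Bigr\}\,dx .
\]
From \eqref{cyclic}, $(\sin\theta)_x=\kappa$ and $v_x=v^3\kappa\sin\theta$ we obtain
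\[
(j\sin\theta)_{xx}=xv_x+2v\kappa P+vj^2 .
\]
Thus the term $xv_x$ in \eqref{B} cancels. We pass to arc length by means of $u_x=vu'$ and $u_{xx}=v^2(u''+\kappa\tan\theta\,u')$. This gives
\begin{gather*}
B(u)=\int_0^\infty\Bigl\{G+\Bigl(\frac52-\kappa P-\frac12j^2\Bigr)u^2\Bigr\}\,ds,\\
G:=(u''+\kappa\tan\theta\,u')^2+j\tan\theta\,u'^2 .
\end{gather*}
By \eqref{jm} and the definition of $D$,
\[
\frac52-\kappa P-\frac12j^2\ge\frac52-m^2\ge\frac52-\frac{3\pi}4+D>\frac17+D .
\]
On $[0,s_2]$ we have $j\ge0$ and $\theta\ge0$, so that $G\ge0$. It remains to prove that $\int_{s_2}^\infty(G+Du^2)\,ds\ge0$. For this purpose we write
\[
G=u''^2-\kappa^2u'^2+(\kappa\tan\theta\,u'^2)' .
\]
The integral of the last term over $(s_2,\infty)$ is $K\tan\alpha\;u'(s_2)^2\ge0$. With $\mu:=D^{1/4}$, Proposition~\ref{prop:tail} gives $\kappa^2\le\mu^2$ on $[s_2,\infty)$. Hence
\begin{align*}
\int_{s_2}^\infty(G+Du^2)\,ds&\ge\int_{s_2}^\infty(u''^2-\mu^2u'^2+\mu^4u^2)\,ds\\
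&=\int_{s_2}^\infty(u''+\mu u'+\mu^2u)^2\,ds+\mu\{u'(s_2)+\mu u(s_2)\}^2\ge0 .
\end{align*}
The equality is the identity of Hardy--Littlewood \cite[Section 7.8]{HLP}, and is checked by expanding the square.
\end{proof}

\begin{proposition}\label{prop:iso}
The operator $L:\D_0\to L^2(\R_+)$ is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{LB} and Proposition~\ref{prop:coercive}, $L$ is injective. So is $L_\infty:=A_\infty-x\partial_x+2$, which is the operator associated with the profile $x\tan\alpha$.

Let us show that $L_\infty$ is surjective. We extend all functions to $\R$ as odd functions. The odd $f$ with $\hat f\in C_0^\infty(\R\setminus\{0\})$ are dense among odd $L^2$ functions. For such $f$, the formula
\[
\hat u(\xi)=\xi^{-3}e^{-c_\alpha\xi^4/4}\int_0^\xi\eta^2e^{c_\alpha\eta^4/4}\hat f(\eta)\,d\eta
\]
defines an odd Schwartz function $u$. It satisfies $\xi\hat u_\xi+(c_\alpha\xi^4+3)\hat u=\hat f$, that is, $L_\infty u=f$. In $L^2(\R)$ we have
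\[
(f,u)=c_\alpha\|u_{xx}\|^2+\tfrac52\|u\|^2,\qquad
(f,u_{xxxx})=c_\alpha\|u_{xxxx}\|^2+\tfrac12\|u_{xx}\|^2 .
\]
These identities and the equation yield $\|u\|_{\D}\le C\|f\|_{L^2}$. Surjectivity follows by density.

Finally, $c_\alpha v^4L-L_\infty$ has order at most three, and its coefficients are continuous and tend to zero at infinity. It is therefore compact from $\D_0$ to $L^2(\R_+)$. Thus $L$ is an injective Fredholm operator of index zero.
\end{proof}

\subsection{The time-dependent problem}

For $T<\infty$, let $\mathcal U_T$ be the set of functions $u$ on $\R_+\times(0,T]$ such that $u=u_{xx}=0$ at $x=0$, and $t^{1/2}u_t$ and $t^{(k-2)/4}\partial_x^ku$ $(0\le k\le4)$ are bounded and continuous. No decay in $x$ is required.

\begin{lemma}\label{lem:energy}
There exist $\varepsilon,C>0$, independent of $T$, with the following property. Let $w_0,w_1$ have three continuous $x$-derivatives on $\R_+\times(0,T]$ and satisfy $\sn{w_i-w_*}T\le\varepsilon$. If $u\in\mathcal U_T$ solves
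\[
u_t+\int_0^1A[w_\mu]u\,d\mu=f,\qquad w_\mu:=w_0+\mu(w_1-w_0),
\]
then
\[
\sup_{0<t\le T}t^{-\frac58}\|u(t)\|_{L^2}\le CM,\qquad M:=\sup_{0<t\le T}t^{\frac38}\|f(t)\|_{L^2}.
\]
In particular, $f=0$ implies $u=0$.
\end{lemma}

\begin{proof}
We may assume that $M<\infty$. With $r=(4t)^{1/4}=e^\tau$ and $x=r\xi$, set
\[
U:=r^{-2}u,\qquad g:=r^2f,\qquad W_\mu:=r^{-1}w_\mu .
\]
Then $U$ is bounded, $\|g(\tau)\|_{L^2}\le CM$, and the first three $\xi$-derivatives of $W_\mu-W$ are bounded by $2\varepsilon$. Take $\delta>0$ so small that $\eta:=\delta e^\tau\le\varepsilon$ for $t\le T$, and put
\[
\varphi:=e^{-\eta\xi}U,\qquad N(\tau):=\int_0^\infty v\varphi^2\,d\xi .
\]
The equation becomes
\[
\varphi_\tau=\xi\varphi_\xi-2\varphi-e^{-\eta\xi}\int_0^1A[W_\mu]U\,d\mu+e^{-\eta\xi}g .
\]
Let $v_\mu,\theta_\mu,j_\mu$ belong to $W_\mu$. Since $\varphi=U_{\xi\xi}=0$ at $\xi=0$, formula \eqref{A} gives
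\begin{align*}
&\int_0^\infty v\varphi e^{-\eta\xi}A[W_\mu]U\,d\xi\\
&\quad=\int_0^\infty\Bigl\{v_\mu^{-3}U_{\xi\xi}\Bigl(\frac v{v_\mu}e^{-\eta\xi}\varphi\Bigr)_{\xi\xi}
-\frac v{v_\mu}j_\mu\sin\theta_\mu\,U_{\xi\xi}e^{-\eta\xi}\varphi\Bigr\}\,d\xi\\
&\quad=\int_0^\infty\bigl(v^{-3}\varphi_{\xi\xi}^2-j\sin\theta\,\varphi\varphi_{\xi\xi}\bigr)\,d\xi+O(\varepsilon)\|\varphi\|_{H^2}^2 .
\end{align*}
In the last line we used $e^{-\eta\xi}U_{\xi\xi}=(\partial_\xi+\eta)^2\varphi$, and the fact that $v/v_\mu-1$ and its first two derivatives are $O(\varepsilon)$. The terms $\xi\varphi_\xi-2\varphi$ supply the remaining part of \eqref{B}, so that
\[
\tfrac12N_\tau\le-B(\varphi)+C\varepsilon\|\varphi\|_{H^2}^2+CM\|\varphi\|_{L^2}.
\]
By Proposition~\ref{prop:coercive} we can fix $\varepsilon$ so small that
\begin{equation}\label{Ntau}
N_\tau\le-B(\varphi)+CM^2 .
\end{equation}

We use \eqref{Ntau} twice. First, $j^2$ and $\xi v_\xi$ are integrable, so \eqref{B} and Young's inequality give $B(\varphi)\ge\frac52N-C\sup U^2$. Also $N=O(e^{-\tau})$ for fixed $\delta$, so that $e^{5\tau/2}N\to0$ as $\tau\to-\infty$. Integrating \eqref{Ntau} from $-\infty$, we see that $N$ is bounded. Second, $B(\varphi)\ge N/7$. As $N$ is now known to be bounded, another integration from $-\infty$ gives $N\le7CM^2$. Letting $\delta\to0$ and noting that $\|U\|_{L^2}=r^{-5/2}\|u\|_{L^2}$, we obtain the assertion.
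\end{proof}

We recall the Schauder theory of Solonnikov \cite[Theorems 4.9 and 4.11]{So} in the case that we need. Let $l>0$ be a non-integer and $\Sigma=\R_+\times[t_0,t_1]$. Let $\mathcal A=\sum_{k\le4}b_k\partial_x^k$ with $b_k\in C^{l,l/4}(\Sigma)$ and $\inf b_4>0$. For $f\in C^{l,l/4}(\Sigma)$, consider
\begin{equation}\label{LP}
u_t+\mathcal Au=f,\qquad u=u_{xx}=0\ \text{ at }x=0 .
\end{equation}
If $f$ vanishes near $t=t_0$, then \eqref{LP} has a unique solution in $C^{4+l,1+l/4}(\Sigma)$ with $u(t_0)=0$. Moreover, for any $f$ and $t_0<t_2<t_1$, every solution of \eqref{LP} in this space satisfies
\begin{equation}\label{Schauder}
\|u\|_{C^{4+l,1+l/4}(\R_+\times[t_2,t_1])}\le C\bigl(\|f\|_{C^{l,l/4}(\Sigma)}+\|u\|_{L^\infty(\Sigma)}\bigr).
\end{equation}

\begin{proposition}\label{prop:parabolic}
The operator $\partial_t+A[w_*]:\E\to\X_{-2}$ is an isomorphism.
\end{proposition}

\begin{proof}
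The operator is bounded, since $\partial_x^kw_*\in\X_{1-k}$ for $k=1,2,3$ by Lemma~\ref{lem:decay}. It is injective by Lemma~\ref{lem:energy}. To prove surjectivity, assume first that $f\in\X_{-2}$ vanishes for small $t$, and write $\|f\|$ for its norm. Let $u$ and $u^0$ be the solutions of \eqref{LP} that vanish for small $t$, with $\mathcal A=A[w_*]$ and $\mathcal A=A_\infty$, respectively. Both operators are invariant under the parabolic scaling. Hence, for either of them and for any right-hand side of this kind, \eqref{Schauder} implies
\begin{equation}\label{scaled}
\|u\|_{4+\gamma,2,T}\le C\Bigl(\|f\|+\sup_{0<t\le T}t^{-\frac12}\|u(t)\|_\infty\Bigr)<\infty
\end{equation}
for $T<\infty$, with $C$ independent of $T$.

The kernel of $e^{-tA_\infty}$ on $\R$ is the $L^1$-preserving dilation of a Schwartz function. Odd reflection and Duhamel's formula thus give $\|u^0(t)\|_\infty\le Ct^{1/2}\|f\|$, and so $\|u^0\|_\E\le C\|f\|$. The difference $u^1:=u-u^0$ solves $u^1_t+A[w_*]u^1=f^1$, where $f^1:=(A_\infty-A[w_*])u^0$ satisfies
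\[
\|f^1\|\le C\|f\|,\qquad|f^1(x,t)|\le Ct^{-\frac12}e^{-x/r}\|f\| .
\]
By Lemma~\ref{lem:energy}, $\|u^1(t)\|_{L^2}\le Ct^{5/8}\|f\|$. Hence, for $t\le T$,
\[
\|u^1(t)\|_\infty\le C\|u^1(t)\|_{L^2}^{\frac23}\|u^1_x(t)\|_\infty^{\frac13}
\le Ct^{\frac12}\|f\|^{\frac23}\|u^1\|_{4+\gamma,2,T}^{\frac13}.
\]
We insert this into \eqref{scaled} for $u^1$, apply Young's inequality, and let $T\to\infty$. The result is $\|u\|_\E\le C\|f\|$.

For general $f\in\X_{-2}$, choose a smooth $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. The functions $\psi(nt)f$ are bounded in $\X_{-2}$, so the corresponding solutions are bounded in $\E$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally to a solution $u\in\E$ of $u_t+A[w_*]u=f$.
\end{proof}

%===============
\section{Existence of a self-similar solution to the Mullins problem}\label{sec:main}
%===============

\subsection{Existence and uniqueness of the profile function}

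We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $0\le\alpha\le\beta<\pi/2$. Then there exists exactly one $(\alpha,\beta)$-profile $W$. In particular, for every $\beta\in(0,\pi/2)$ the Mullins problem \eqref{MP} with $a\equiv0$ has exactly one classical self-similar solution. Moreover, the following hold.
\begin{itemize}
\item[\rm(i)] $W$ is smooth, and $W(x)-x\tan\alpha=O(e^{-cx^{4/3}})$ for every $c<3/8$.
\item[\rm(ii)] For fixed $\alpha$, the depth $d=-W(0)$ is a real-analytic function of $\beta$, and
\[
\partial_\beta d>0,\qquad d^4\le10\sin^2\beta\,(1-\cos\beta).
\]
\item[\rm(iii)] If $\alpha<\beta$, then $d>0$, and $W(x)-x\tan\alpha$ changes sign infinitely often.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1.} Fix $\alpha$, and define $\Phi:\D\times(-\pi/2,\pi/2)\to L^2(\R_+)\times\R$ by
\[
\Phi(u,\beta):=\bigl(J[x\tan\alpha+u_x]-xu_x+2u,\ \ u_{xx}(0)+\tan\alpha-\tan\beta\bigr).
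\]
The map $p\mapsto(1+p^2)^{-1}$ is real-analytic on the algebra of bounded continuous functions, and this algebra contains $H^1(\R_+)$. By the second expression in \eqref{J}, $\Phi$ is therefore real-analytic.

The zeros of $\Phi(\,\cdot\,,\beta)$ correspond bijectively to the $(\alpha,\beta)$-profiles through $W=x\tan\alpha+u_x$. Indeed, if $W$ is a profile and $u:=\int_0^xV\,dx$, then integration of \eqref{ODE} gives
\begin{equation}\label{integrated}
J[W]=xV-2u .
\end{equation}
This and Lemma~\ref{lem:decay} show that $u\in\D$ and $\Phi(u,\beta)=0$. Conversely, let $\Phi(u,\beta)=0$. Then $W\in C^2$, and solving \eqref{integrated} for $W_{xxx}$ shows inductively that $W$ is smooth. Differentiating \eqref{integrated}, evaluating it at $x=0$, and noting that $u_x$ is bounded, we recover \eqref{ODE}.

\textit{Step 2.} Let $\mathcal S$ be the set of zeros of $\Phi$ with $\beta\in[\alpha,\pi/2)$. At any point of $\mathcal S$, the derivative of $\Phi$ with respect to $u$ is $\varphi\mapsto(L\varphi,\varphi_{xx}(0))$. It is an isomorphism by Proposition~\ref{prop:iso}. By the implicit function theorem, the zeros of $\Phi$ near this point form the graph of a real-analytic function of $\beta$.

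\textit{Step 3.} For each $\beta_1<\pi/2$, the set $\mathcal S\cap\{\beta\le\beta_1\}$ is compact. In fact, on this set $d$ is bounded by Lemma~\ref{lem:depth}, $\int j^2\,ds$ by \eqref{length0}, and $\|W_x\|_\infty$ by Proposition~\ref{prop:tail}. Lemma~\ref{lem:decay} and \eqref{integrated} then give $|\partial_x^ku|\le Ce^{-x}$ for $0\le k\le5$, with a uniform constant. Compactness in $\D$ follows from the Arzel\`a--Ascoli theorem and the continuity of $\Phi$.

\textit{Step 4.} Let $n(\beta)$ be the number of $(\alpha,\beta)$-profiles, and fix $\beta_0\in[\alpha,\pi/2)$. By Steps 2 and 3, $n(\beta_0)$ is finite. Each zero of $\Phi(\,\cdot\,,\beta_0)$ continues uniquely to nearby $\beta$ by Step 2. By Step 3, $\mathcal S$ contains no other point with $\beta$ sufficiently close to $\beta_0$. Thus $n$ is locally constant on $[\alpha,\pi/2)$. We saw after \eqref{length0} that $n(\alpha)=1$. Hence $n\equiv1$.

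\textit{Step 5.} Assertion (i) and the bound in (ii) follow from Lemmas~\ref{lem:decay} and \ref{lem:depth}, and analyticity follows from Step 2. The function $\dot u:=\partial_\beta u\in\D$ satisfies $L\dot u=0$, $\dot u_{xx}(0)=\cos^{-2}\beta$ and $\dot u_x(0)=-\partial_\beta d$. By \eqref{LB} and Proposition~\ref{prop:coercive},
\[
\cos\beta\;\partial_\beta d=B(\dot u)>0 .
\]

It remains to prove the oscillation in (iii). Suppose that $j\ge0$ for all large $x$. Since $\kappa,j,z$ tend to zero, \eqref{cyclic} gives successively $\kappa\le0$, $z\ge0$ and $j\le0$ for large $x$. Then $j=P=0$ there, contrary to Lemma~\ref{lem:sign}. The case $j\le0$ is excluded in the same way. Hence $j$ has positive local maxima and negative local minima at arbitrarily large $x$. At such points $V$ has the sign of $j$, by \eqref{dominate} and \eqref{Vformula}.
\end{proof}

\begin{remark}
For small $\beta$, the bounded self-similar solution constructed in \cite{AK} has a $C^3$ profile and solves \eqref{MP} weakly. Its profile therefore satisfies \eqref{integrated} with $\alpha=0$, and it is smooth as in Step 1. Thus it coincides with the profile in Theorem~\ref{thm:main}. By {\rm(ii)}, the depth increases to a finite limit as $\beta\to\pi/2$.
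\end{remark}

\subsection{The initial boundary value problem}

The main theorem of \cite{AK} also gives uniqueness among small solutions that need not be self-similar. The next theorem extends this to all angles and allows the initial data to be perturbed. The case $\alpha=\beta$ corresponds to the planar setting of \cite{GK2}.

\begin{theorem}\label{thm:IBVP}
Let $0\le\alpha\le\beta<\pi/2$, and let $w_*$ be the self-similar solution given by Theorem~\ref{thm:main}. There exist $\delta,\varepsilon,C>0$ such that the following hold for every Lipschitz function $a$ on $\R_+$ with $\|a_x-\tan\alpha\|_\infty\le\delta$.
\begin{itemize}
\item[\rm(i)] Problem \eqref{MP} has a global weak solution $w$ with
\[
\sn{w-w_*}\infty\le C\|a_x-\tan\alpha\|_\infty\le\varepsilon .
\]
It is smooth on $\R_+\times(0,\infty)$, and hence a classical solution.
\item[\rm(ii)] For any $T>0$, every weak solution $\widetilde w$ on $[0,T]$ with the same initial data and $\sn{\widetilde w-w_*}T\le\varepsilon$ coincides with $w$.
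\item[\rm(iii)] If $a(x)/x\to p$ as $x\to\infty$, then $w^\lambda$ converges as $\lambda\to\infty$ to a self-similar solution with initial data $px$. The convergence is locally uniform in $\R_+\times(0,\infty)$, together with the first three $x$-derivatives. If $p=\tan\alpha$, the limit is $w_*$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varepsilon$ be as in Lemma~\ref{lem:energy}.

(i) Put $b:=a-x\tan\alpha$, extend it to $\R$ as an even function, and set $h:=e^{-tA_\infty}b$. Then $h_x=h_{xxx}=0$ at $x=0$. Since the kernel is a dilated Schwartz function of integral one,
\[
\|h-b\|_{\X_1}+\|\partial_x^kh\|_{\X_{1-k}}\le C_k\|b_x\|_\infty\qquad(k\ge1).
\]
We look for a solution of the form $w=w_*+h+u_x$ with $u\in\E$. To this end define
\[
\Psi(u,b_x):=u_t+J[w_*+h+u_x]-J[w_*]-c_\alpha h_{xxx}.
\]
For real $f\in\X_0$, the element $1+f^2$ is invertible in the Banach algebra $\X_0$. By \eqref{J}, $\Psi:\E\times L^\infty(\R_+)\to\X_{-2}$ is therefore smooth. We have $\Psi(0,0)=0$, and the derivative with respect to $u$ at this point is $\partial_t+A[w_*]$. Proposition~\ref{prop:parabolic} and the implicit function theorem give, for small $\delta$, a solution of $\Psi(u,b_x)=0$ with $\|u\|_\E\le C\|b_x\|_\infty$.

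For this $u$ we have $w_x(0,t)=\tan\beta$ and $w-a\in\X_1$. In particular, $|w-a|\le Ct^{1/4}$. Furthermore,
\[
\partial_t\int_0^xw\,dy=-J[w_*]-c_\alpha h_{xxx}+u_t=-J[w].
\]
Thus $w$ is a weak solution. The asserted bound holds after decreasing $\delta$.

To see the smoothness, write the equation as $u_t+(1+w_x^2)^{-2}u_{xxxx}=f$, where $f$ is a smooth function of $x,t,u_{xx},u_{xxx}$. Note that the higher derivatives of $W$ also decay rapidly, by \eqref{system} and Lemma~\ref{lem:decay}. If $u\in C^{4+l,1+l/4}$ on compact time intervals in $(0,\infty)$, then $f$ and the leading coefficient have H\"older order $l+1$ there. We multiply $u$ by a cut-off function of $t$ and apply the unique solvability of \eqref{LP}. This raises $l$ by one, and the claim follows by induction.

(ii) Put $u:=\int_0^x(\widetilde w-w)\,dy$. By \eqref{weak},
\[
u_t=-(J[\widetilde w]-J[w])=-\int_0^1A[w+\mu(\widetilde w-w)]u\,d\mu,\qquad|u|\le Ct^{\frac12}.
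\]
Since $u_{xx}$ is bounded, interpolation gives $|u_x|\le Ct^{1/4}$. Hence $u\in\mathcal U_T$, and $u=0$ by Lemma~\ref{lem:energy}.

(iii) The function $w^\lambda$ is a weak solution with initial data $a^\lambda(x):=a(\lambda x)/\lambda$, and $a^\lambda\to px$ locally uniformly. The quantities
\[
\sn{w^\lambda-w_*}\infty,\qquad\|w^\lambda-a^\lambda\|_{\X_1},\qquad\|\partial_x^kw^\lambda\|_{\X_{1-k}}\quad(k=1,2,3)
\]
do not depend on $\lambda$. By the Arzel\`a--Ascoli theorem, every sequence $\lambda\to\infty$ has a subsequence along which $w^\lambda$ converges in the stated sense. Since $|J[w^\lambda]|\le Ct^{-1/2}$, we can pass to the limit in \eqref{weak}. The limit $\overline w$ is thus a weak solution with initial data $px$ and $\sn{\overline w-w_*}\infty\le\varepsilon$. As $|p-\tan\alpha|\le\delta$, (ii) shows that there is only one such solution. Hence the whole family converges. The rescalings of $\overline w$ have the same properties, so that $\overline w$ is self-similar. If $p=\tan\alpha$, then $\overline w=w_*$ by (ii).
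\end{proof}

\begin{remark}
By the symmetry $w\mapsto-w$, both theorems have counterparts for $-\pi/2<\beta\le\alpha\le0$. We do not claim that these ranges of $\alpha$ are maximal. Uniqueness in Theorem~\ref{thm:main} holds among all graphical self-similar solutions, whereas Theorem~\ref{thm:IBVP} concerns only solutions near $w_*$.
\end{remark}

\appendix

%===============
\section{The decay estimates of the profile function}\label{sec:app}
%===============

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
\textit{Step 1.} Suppose that $I:=\int_0^\infty j^2\,ds$ is infinite. By \eqref{Q}, $Q(s)-s\to\infty$, and hence $(x^2+y^2+\kappa^2-s^2)/s\to\infty$. Since $x^2+y^2\le(s+|d|)^2$, we get $\kappa^2\to\infty$. This contradicts $|\theta|<\pi/2$. Thus $I<\infty$.

In Steps 1 and 2, constants depend on the profile only through upper bounds for $|d|$ and $I$. Every interval of length one contains a point where $|\kappa|\le\pi$, so that $|\kappa|\le\pi+I^{1/2}$ everywhere. Also,
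\[
|P|\le s+|d|,\qquad|j|^3\le3\int_0^sj^2|P|\,ds\le3I(s+|d|),\qquad|Q-s|\le|d|+I .
\]
Since $q=Q-\kappa j$, it follows that $|q-s|\le C(1+s)^{1/3}$.

\textit{Step 2.} We use a standard argument of Perron type. For $s\ge1$, set
\[
\sigma:=\tfrac34s^{\frac43},\qquad Z:=(\kappa,\ s^{-\frac13}j,\ s^{-\frac23}P).
\]
By \eqref{system} and Step 1,
\[
\frac{dZ}{d\sigma}=\Bigl(Z_2,\ Z_3-\frac{Z_2}{3s^{4/3}},\ \frac qsZ_1-\frac{2Z_3}{3s^{4/3}}\Bigr)=\Pi Z+\mathcal RZ,
\]
where $\Pi Z:=(Z_2,Z_3,Z_1)$ and $\|\mathcal R\|\le Cs^{-2/3}$. Given $\epsilon\in(0,\frac14)$, choose $S\ge1$ such that $\|\mathcal R\|\le\epsilon$ for $s\ge S$. Let $Z_+$ be the orthogonal projection of $Z$ onto the line spanned by $(1,1,1)$, and put $Z_-:=Z-Z_+$. The map $\Pi$ respects this splitting, with $\Pi Z_+=Z_+$ and $\Pi Z_-\cdot Z_-=-\frac12|Z_-|^2$. Hence $H:=|Z_+|^2-|Z_-|^2$ satisfies
\[
\frac{dH}{d\sigma}\ge2|Z_+|^2+|Z_-|^2-2\epsilon|Z|^2\ge(1-2\epsilon)H\qquad(s\ge S).
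\]
If $H$ were positive at some $s\ge S$, it would grow exponentially in $\sigma$, which Step 1 rules out. Thus $|Z|\le\sqrt2\,|Z_-|$ for $s\ge S$, and
\[
\frac d{d\sigma}|Z_-|^2\le-|Z_-|^2+2\epsilon|Z||Z_-|\le-(1-3\epsilon)|Z_-|^2 .
\]
As $\epsilon$ is arbitrary, we obtain $|\kappa|+|j|+|P|\le Ce^{-cs^{4/3}}$ for each $c<3/8$.

\textit{Step 3.} It follows that $\theta$ converges at the same rate to some $\theta_\infty\in[-\pi/2,\pi/2]$, and that $(x,y)/s\to(\cos\theta_\infty,\sin\theta_\infty)$. The last condition in \eqref{ODE} gives $y-x\tan\alpha=o(s)$, so that $\theta_\infty=\alpha$. In particular, $W_x$ is bounded. Finally,
\[
V_x=\tan\theta-\tan\alpha,\qquad V=xV_x-vP,\qquad V_{xx}=v^3\kappa .
\]
Since $\partial_x=v\,d/ds$, the functions $V_{xxx}$ and $V_{xxxx}$ are polynomials in $v$, $\sin\theta$, $\kappa$, $j$, $P$ in which every term contains $\kappa$, $j$ or $P$. These formulas and $x\le s$ give the estimates of $V$.
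\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} T. Asai and Y. Giga, On self-similar solutions to the surface diffusion flow equations with contact angle boundary conditions, Interfaces Free Bound. 16 (2014), 539--573.

\bibitem{AK} T. Asai and Y. Kohsaka, Existence of self-similar solutions for the surface diffusion flow with nonlinear boundary conditions in the half space, arXiv:2505.19391.

\bibitem{DY} H. Du and N. K. Yip, Stability of self-similar solutions to geometric flows, Interfaces Free Bound. 25 (2023), 155--191.

\bibitem{GGK} Y. Giga, M. G\"osswein and S. Katayama, Large time behavior of exponential surface diffusion flows on $\R$, arXiv:2411.17175.

\bibitem{GK1} Y. Giga and S. Katayama, Remarks on graph-like forward self-similar solutions to the surface diffusion flow equations, arXiv:2506.22731.

\bibitem{GK2} Y. Giga and S. Katayama, Asymptotically self-similar graph-like solutions to a multi-dimensional surface diffusion flow equation under contact angle and no-flux boundary conditions, arXiv:2602.12619.

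\bibitem{GM} Y. Giga and T. Miyakawa, Navier--Stokes flow in $\R^3$ with measures as initial vorticity and Morrey spaces, Comm. Partial Differential Equations 14 (1989), 577--618.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, Inequalities, 2nd ed., Cambridge University Press, 1952.

\bibitem{KN} H. Kalantarova and A. Novick-Cohen, Self-similar grooving solutions to the Mullins' equation, arXiv:1906.06859.

\bibitem{KL} H. Koch and T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012), 209--235.

\bibitem{La} A. C. Lazer, The behavior of solutions of the differential equation $y'''+p(x)y'+q(x)y=0$, Pacific J. Math. 17 (1966), 435--466.

\bibitem{Ma} P. A. Martin, Thermal grooving by surface diffusion: Mullins revisited and extended to multiple grooves, Quart. Appl. Math. 67 (2009), 125--136.

\bibitem{Mu} W. W. Mullins, Theory of thermal grooving, J. Appl. Phys. 28 (1957), 333--339.

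\bibitem{Ro} W. M. Robertson, Grain-boundary grooving by surface diffusion for finite surface slopes, J. Appl. Phys. 42 (1971), 463--467.

\bibitem{RW} P. Rybka and G. Wheeler, A classification of solitons for the surface diffusion flow of entire graphs, arXiv:2407.13250.

\bibitem{So} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, Trudy Mat. Inst. Steklov. 83 (1965), 3--163.

\bibitem{TB} P. Tritscher and P. Broadbridge, Grain boundary grooving by surface diffusion: an analytic nonlinear model for a symmetric groove, Proc. Roy. Soc. London Ser. A 450 (1995), 569--587.

\end{thebibliography}

\end{document}
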